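\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{defn}[subsection]{Definition}
\newcommand{\para}[1]{\par\medskip\noindent\refstepcounter{subsection}%
{\bf\thesubsection~#1}\ }
\newcommand{\head}[1]{\par\bigskip{\sl #1}\par\nopagebreak}
\newenvironment{proof}{\par\noindent{\em Proof.}}{~$\blacksquare$\par\smallskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\Large\sc Real Regulators of Manifolds of $K3^{[n]}$ Type}
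\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the codimensions in which Beilinson's Hodge-$\mathcal D$-conjecture
for $K_1$ holds on projective hyper-K\"ahler manifolds of $K3^{[n]}$ type.
It holds in codimension three on every such manifold, and in all
codimensions on every fourfold of this type. In codimensions
$4,\dots,2n-2$ it fails on the very general one.
\end{abstract}

\section{Introduction}

This paper is about the real regulator on $K_1$ of a hyper-K\"ahler
manifold. For any complex projective manifold $Y$ the regulator is a map
$$
r:\CH^p(Y,1)\otimes\R\longrightarrow H^{p-1,p-1}(Y,\R),
$$
and the Hodge-$\mathcal D$-conjecture of Beilinson \cite{Be,Ja} asserts that
it is onto. In this generality the assertion is false \cite{No2,MS}, and
the problem is to decide for which $Y$ and $p$ it is true.

Chen and Lewis proved it for general $K3$ and abelian surfaces \cite{CL1}.
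They also found a class with non-zero transcendental regulator on the square
of a general $K3$ surface \cite{CL2} (cf.\ \cite{CDKL}). In higher dimension,
Ma and Sato \cite{MaS} study higher Chow cycles on the symplectic manifolds
attached to cyclic cubic fourfolds. We consider the manifolds of $K3^{[n]}$
type, that is, the K\"ahler deformations of the Hilbert scheme $S^{[n]}$ of a
$K3$ surface. For $n\geq2$ they have one more modulus than $S$, so the results
on surfaces do not apply to the general one.

\begin{thm}\label{main}
Let $X$ be a projective manifold of $K3^{[n]}$ type, $n\geq2$.

{\rm(a)} The regulator is onto for $p\leq3$ and for $p\geq2n-1$. In
particular, if $n=2$, it is onto for all $p$.

{\rm(b)} If $X$ is very general in any component of a moduli space of
polarized manifolds, the regulator is not onto for $4\leq p\leq2n-2$.
\end{thm}

The main case is $p=3$. Let $V\subset H^2(X)$ be the orthogonal complement of
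a polarization $h$. Then $H^4(X)$ contains $\Sym^2V$, and we have to produce
regulators there. We first describe informally how this is done.

\para{Residues.}
Suppose that a higher Chow cycle moves in a family and degenerates over a
divisor $t=0$ of the base. Its boundary there is an ordinary cycle $\Gamma$ on
the special fibre, which we call the residue. The regulator grows like
$[\Gamma]\log|t|$. Thus it is enough to find a cycle $\Gamma$ which has a
suitable cohomology class on the special fibre and is rationally trivial on
the total space. Part (b) rests on the converse: the regulator vanishes in a
summand of cohomology where no residue can occur.

\para{\normalfont\sc Example.}\label{K3}
Let $C$ be a rational curve on a $K3$ surface $S$. The diagonal of $C$ is
equivalent to $C\times pt+pt\times C$. Two linearly equivalent rational curves
therefore decompose the cycle $h\cdot\Delta_S$ in two ways, and the difference
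is an element of $\CH^3(S\times S,1)$. This is the cycle of \cite{CL2}. When
$C$ breaks into $C_1+C_2$, its decomposition acquires the residue
$C_2\times C_2$.

\para{Uniruled divisors.}
On $X$ we replace $C$ by a uniruled divisor, and $\Delta_S$ by a product of
$2n$ cycles of codimension two representing the Beauville--Bogomolov form. This
product is pulled back from the space of rulings, and so its push-forward
vanishes. When the rulings break, the vanishing fails by a residue in
$V^{\otimes2n}$. We express the residue through Gromov--Witten correspondences
and show that it survives contraction to $V^{\otimes2}$ (Sect.~\ref{Div}).
The summand $h\cdot V$ of $H^4(X)$ needs other cycles, which come from closed
chains of rational curves (Sect.~\ref{Loops}).

\para{Isogenies.}
These constructions give cycles only on an open subset of a moduli space. But
any given $X$ has isogenous manifolds in a suitable subset of this kind, and
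Markman \cite{M3} has shown that isogenies are algebraic. The cycles can
therefore be carried to $X$ (Sect.~\ref{Iso}). The idea of making many cycles
out of one by means of isogenies goes back to Nori's work on the Ceresa cycle
\cite{No1}.

\para{\normalfont\sc Remark.}
Part (b) says nothing about manifolds defined over number fields, for which
the conjecture is still expected to hold in every codimension.

\section{Preliminaries}

All Chow groups have rational coefficients.

\head{a) The regulator and its residue}

\para{}\label{reg}
An element of $\CH^p(Y,1)$ is represented by a sum $\xi=\sum(Z_j,f_j)$, where
$Z_j\subset Y$ has codimension $p-1$, $f_j\in\C(Z_j)^*$ and $\sum\dv f_j=0$.
Its regulator is the functional
$$
\eta\longmapsto\sum\int_{Z_j}\log|f_j|\;\eta
$$
on closed real forms of the complementary bidegree. Let $R^p(Y)$ be the real
span of all regulators. It contains the classes of algebraic cycles of
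codimension $p-1$, and algebraic correspondences map these spaces to one
another. In an algebraic family the regulator is continuous over a dense
Zariski open subset of the base.

\begin{lem}\label{log}
Let $\mathcal Y$ be a smooth projective family over a curve with local
parameter $t$. Let $\xi=\sum(Z_j,f_j)$, where the $Z_j\subset\mathcal Y$
dominate the curve and $\Gamma=\sum\dv f_j$ is supported in $Y_0$. Then
$r(\xi_t)/\log|t|\to[\Gamma]$ as $t\to0$.
\end{lem}

\begin{proof}
Consider one term $(Z,f)$. Resolve $Z$ so that $\dv f$ and the fibre
$Z_0=\sum m_EE$ together have normal crossings. In local coordinates one sees
that the horizontal components of $\dv f$ contribute $O(1)$ to the integral
over $Z_t$. The remaining part of $\log|f|/\log|t|$ is bounded, and it tends to
$\operatorname{ord}_E(f)/m_E$ near a general point of $E$, where $Z_t$ has
$m_E$ sheets. The volume of $Z_t$ near the crossings of $Z_0$ is uniformly
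small. Hence the limit is $\sum\operatorname{ord}_E(f)\int_E\eta$.
\end{proof}

\head{b) Manifolds of $K3^{[n]}$ type \rm(see \cite{Hu,M2})}

\para{}
Such a manifold $X$ has dimension $2n$, a symplectic form $\sigma$, and no odd
cohomology. The Beauville--Bogomolov form $q$ makes $H^2(X,\Z)$ the lattice
$\Lambda\oplus\langle2-2n\rangle$ of signature $(3,20)$, where $\Lambda$ is the
unimodular $K3$ lattice. We use $q$ to identify $H_2(X,\Q)$ with $H^2(X,\Q)$.
The Kuranishi space $\Def$ is an open subset of the period domain, of dimension
$21$. A non-zero rational $(1,1)$-class $\beta$ keeps its type on the smooth
hypersurface $\Def_\beta=\{q(\sigma_t,\beta)=0\}$.

The manifold $X$ is projective if and only if it has a rational $(1,1)$-class
$h$ with $q(h)>0$. Given such a class, we put $V=h^\perp\subset H^2(X,\Q)$ and
denote by $q_V\in V\otimes V$ the tensor dual to $q|_V$. The space
$V^{1,1}_\R$ is negative definite, of dimension $20$.

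\para{Algebraic correspondences.}\label{corr}
We use three facts about projective $X$.

(i) The standard conjectures hold for $X$ \cite{CM}. In particular, $q_V$ and
the projector of $H^*(X)$ onto $V$ are algebraic. So is the contraction
$q:V\otimes V\to\Q$, which is a multiple of $\int h^{2n-2}uv$.

(ii) The space $H^4(X)$ is spanned by $\Sym^2H^2(X)$, by $c_2(X)$, and by the
image of $H^{4n-2}(X)\oplus H^{4n}(X)$ under an algebraic correspondence.
This follows from \cite[\S\S4--6]{CM}. In the notation used there, the
correspondence $f=\eta\eta^\dagger$ remains algebraic on every projective
deformation, and $\eta_2$ is onto modulo $\Sym^2H^2+\Q c_2$. The map
$(\eta_0,\eta_1)$ is injective, so $\eta^\dagger$ is already onto when
restricted to $H^{4n-2}\oplus H^{4n}$.

(iii) Every Hodge isometry $H^2(X',\Q)\to H^2(X,\Q)$ between projective
manifolds of $K3^{[n]}$ type is algebraic \cite{M3}.

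\para{The orthogonal group.}\label{SO}
The group $\SO(H^2(X))$ acts on the graded ring $H^*(X)$, compatibly with
deformations. The Hodge structure of $H^*(X)$ is induced from that of $H^2(X)$
through this action, and a subgroup of finite index of the monodromy group acts
through it as well. These results of Verbitsky, Looijenga--Lunts and Markman
can be found in \cite{M1,Ob}.

\head{c) Rational curves}

\para{}\label{dim}
The space of genus zero stable maps of class $\beta$ to the fibres of the
Kuranishi family has expected dimension $21+(2n-3)$. It lies
scheme-theoretically over $\Def_\beta$ \cite{Bl,Ra}. Thus its dimension is at
least $20+(2n-2)$ everywhere, and it is a local complete intersection wherever
equality holds. The same is true of its fibres, with the bound $2n-2$.

\para{}\label{root}
Call $D\in H^2(X,\Z)$ a {\em root} if it has type $(1,1)$, is positive on the
K\"ahler cone, and satisfies $q(D)=-2$ and $q(D,H^2(X,\Z))=\Z$. Let
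$Z_D:H^*(X)\to H^*(X)$ be the reduced two-point Gromov--Witten correspondence
of genus zero and class $D$. We need the following facts from
\cite[\S\S1.1--1.3, 2.3--2.4]{OSY}. All pairs $(X,D)$ are deformation
equivalent, and $Z_D$ is deformation invariant. One has
\begin{equation}\label{ZD}
Z_D(1)=0,\qquad Z_D(u)=q(u,D)\,D\quad\text{for }u\in H^2(X).
\end{equation}
Suppose that $X$ is projective and $D$ is not a sum of two effective curve
classes. Then the space $M_0(D)$ of stable maps has pure dimension $2n-2$, the
universal curve $\pi:M_1(D)\to M_0(D)$ is a $\PP^1$-bundle, and
$Z_D=e_*\pi^*\pi_*e^*$, where $e:M_1(D)\to X$ is the evaluation.
If $q(\tau,D)=0$, then $e^*\tau$ comes from $M_0(D)$. Hence $Z_D$ commutes
with multiplication by $\tau$.

\section{Regulators and Isogenies}\label{Iso}

For a pair $(X,h)$ with $q(h)>0$ put
$$
T_j(X)=R^{j+1}(X^j)\cap V_\R^{\otimes j}.
$$
By \ref{corr}(i), the component in $V^{\otimes j}$ of any regulator lies in
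$T_j(X)$. These spaces are stable under permutations of the factors and under
contraction.

\begin{defn}
A tensor $v\in T_j(X)$ is {\sl persistent} if for every sequence $t_\nu\to0$ in
$\Def_h$ there are $v_\nu\in T_j(X_{t_\nu})$ converging to $v$.
\end{defn}

\begin{prop}\label{transport}
Let $(X',h')$ and $(X,h)$ be two pairs such that $q(h)/q(h')$ is the square of
a rational number. If $v\in T_j(X')$ is persistent, then
$g^{\otimes j}v\in T_j(X)$ for every real Hodge isometry $g:V'_\R\to V_\R$.
\end{prop}

\begin{proof}
Rescale $h$ so that $q(h)=q(h')$. By Witt's theorem $V'$ and $V$ are isometric
over $\Q$. Every real orthogonal transformation is a product of reflections,
and each of these is a limit of rational reflections. So $g$ is a limit of
rational isometries $g_\nu$.

The lines $g_\nu^{-1}(\C\sigma)$ converge to the period of $X'$. They are
therefore the periods of points $t_\nu\to0$ in $\Def_{h'}$. Extended by
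$h'\mapsto h$, the map $g_\nu$ becomes a rational Hodge isometry
$H^2(X'_{t_\nu})\to H^2(X)$. By \ref{corr}(iii) we get
$g_\nu^{\otimes j}v_\nu\in T_j(X)$, and this subspace is closed.
\end{proof}

Note that any isometry $V'^{1,1}_\R\to V^{1,1}_\R$ extends to such a $g$.

\section{Residues of Uniruled Divisors}\label{Div}

In this section we prove that $T_2(X)$ contains all real symmetric tensors of
type $(2,2)$. Fix an even number $d>0$ and put $m=2n$.

\head{a) Two extremal rays}

\para{}
For $N\geq1$ let $\Pi_N\subset\Lambda$ be a primitive sublattice with a basis
$h,D_1$ such that
$$
q(h)=d,\qquad q(h,D_1)=Nd/2,\qquad q(D_1)=-2.
$$
In two hyperbolic planes with standard bases $e,f$ and $e',f'$ one can take
$h=e+\frac d2f$ and $D_1=\frac{Nd}2f+e'-f'$. Put
$$
\beta=Nh,\qquad D_2=\beta-D_1,\qquad\delta=D_1-D_2,\qquad
k=q(D_1,D_2)=\tfrac12N^2d+2.
$$
Then $q(D_2)=-2$, $q(\beta,D_i)=k-2$, $\delta\in V$ and $q(\delta)=-2(k+2)$.

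\begin{lem}\label{cone}
There is a manifold $X$ with Picard lattice $\Pi_N$ on which $h$ is ample. On
any such $X$ the roots $D_1,D_2$ span the cone of curves, and neither is a sum
of two effective classes. A decomposition of $\beta$ into effective curve
classes either is $D_1+D_2$ or consists of multiples of $h$.
\end{lem}

\begin{proof}
The period map is onto, so there is a projective $X$ with Picard lattice
$\Pi_N$. By \cite[Thm.~1]{BHT}, its cone of curves is generated by the positive
cone and by the projections of the algebraic Mukai vectors $w$ of positive
degree with $w^2\geq-2$ and $|(w,v)|\leq v^2/2$. Here $v$ generates the
complement of $H^2(X,\Z)$ in the Mukai lattice. Since $\Pi_N$ is primitive in
$\Lambda$, the algebraic Mukai lattice is $\Pi_N\oplus\Z v$, and the last
inequality forces $w\in\Pi_N$. Thus the ample cone is a chamber for the
reflections in the $(-2)$-classes of $\Pi_N$.

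The elements of $\Pi_N$ are the classes $aD_1+bD_2$ with $a,b\in\frac1N\Z$ and
$a-b\in\Z$. If $ab<0$, then $|a|+|b|\geq1$, and
$$
q(aD_1+bD_2)=-2(|a|+|b|)^2-2(k-2)|ab|<-2.
$$
Hence the inequalities $q(\,\cdot\,,D_i)>0$ define a chamber, and it contains
$h$. After applying reflections and a sign we may suppose that it is the ample
cone. The integral curve classes of type $(1,1)$ form the lattice $\Pi_N$,
because $\Lambda$ is unimodular. Finally, the lattice points in the
parallelogram spanned by $D_1,D_2$ are $D_1$, $D_2$ and multiples of $h$.
\end{proof}

\begin{lem}\label{W}
On such an $X$ the scheme $W=M_1(D_1)\times_XM_1(D_2)$ has dimension at most
$2n-2$.
\end{lem}

\begin{proof}
The nef class orthogonal to $D_i$ has positive square, so it defines a
birational contraction $f_i$ of the ray of $D_i$. The fibres of $f_i$ are
rationally chain connected \cite{HM}. By Mumford's theorem \cite{Mu}, the two
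pull-backs of $\sigma$ then agree on any variety of pairs $(y,y')$ with
$f_i(y)=f_i(y')$.

Let $Y\subset X$ be the image of a component of $W$, let $c$ be its
codimension, and let $y\in Y$ be general. Denote by $\rho$ the dimension of the
kernel of $\sigma|_Y$ at $y$. Denote by $b_i$ and $\varphi_i$ the dimensions of
the fibres of $f_i|_Y$ and of $f_i$ over $f_i(y)$.

Near $y$ the fibres of $f_1|_Y$ and $f_2|_Y$ lie in one leaf of the kernel
foliation, which is smooth of dimension $\rho$. No curve is contracted by both
maps. Hence $b_1+b_2\leq\rho$.

Next, take a component $Y_i$ of $f_i^{-1}f_i(Y)$ which dominates $f_i(Y)$ with
relative dimension $\varphi_i$. It has codimension $c+b_i-\varphi_i$, so the
rank of $\sigma$ on it is at least $2n-2(c+b_i-\varphi_i)$. By the first
paragraph this rank equals the rank $2n-c-\rho$ on $Y$. Thus
$2\varphi_i\leq c-\rho+2b_i$, and therefore $\varphi_1+\varphi_2\leq c$.

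The curves of class $D_i$ through $y$ lie in a fibre of $f_i$ and cannot break.
By bend-and-break they form a family of dimension at most $\varphi_i-1$. So our
component has dimension at most $2n-c+\varphi_1+\varphi_2-2\leq2n-2$.
\end{proof}

\head{b) The residue formula}

\para{}\label{family}
The moduli stack of manifolds of $K3^{[n]}$ type with a polarization of square
$d$ is smooth and of finite type. Choose a connected \'etale chart $B$, with
family $\X\to B$, which contains the manifolds of Lemma~\ref{cone} for
infinitely many $N$. We consider only these $N$. Such a manifold deforms with
its Picard lattice along a prime divisor $B_N\subset B$. The $B_N$ are
distinct, since the lattices $\Pi_N$ have distinct discriminants. Below, all
products of families are taken over $B$.

There is a class $L\in\CH^2(\X\times\X)$ with cohomology class $q_V$ on the
fibres. To get it, apply \ref{corr}(i) to the geometric generic fibre, average
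over the Galois conjugates and take the closure. Let $o$ be the multiple of
$h^{2n}$ of degree one on the fibres. Subtracting
$\pr_1^*\pr_{1*}(L\cdot\pr_2^*o)$, which is homologically trivial on the
fibres, we arrange that
\begin{equation}\label{norm}
\pr_{1*}(L\cdot\pr_2^*o)=0.
\end{equation}
Let $L_j$ be the pull-back of $L$ to $\X\times\X^m$ from the first factor and
the $j$-th factor of $\X^m$. For a divisor class $u$ on the first factor put
$$
\Psi(u)=\pr_{\X^m*}(u\cdot L_1\cdots L_m)\in\CH^{m+1}(\X^m).
$$

\begin{lem}\label{push}
Let $Y\to Y'$ be a proper surjective map of varieties over $B$, of relative
dimension one, and let $e:Y\to\X$ be a map over $B$. Let $\gamma$ be the class
of the image of a general fibre. Denote by $\lambda(Y)$ the push-forward of
$e^*L\cap[Y\times\X]$ to $Y'\times\X$. Then $\lambda(Y)$ is the only Weil
divisor class such that

{\rm(i)} its class on a general fibre $X$ is the projection of $\gamma$ to $V$;

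{\rm(ii)} $o\cap\lambda(Y)$ pushes forward to zero on $Y'$.

\noindent
In particular, $\lambda(Y)=0$ if $\gamma\in\Q h$.
\end{lem}

\begin{proof}
Property (i) holds because $[L]=q_V$, and (ii) follows from (\ref{norm}). The
difference of two classes satisfying (i) is zero on the generic fibre, since
$H^1(X)=0$. It is therefore pulled back from $Y'$, and (ii) shows that it
vanishes.
\end{proof}

By passing to finite covers, the lemma extends to Deligne--Mumford stacks.

To a tensor in $V^{\otimes m}$ we attach the polynomial on $V$ obtained by
pairing it with $\eta^{\otimes m}$ by means of $q$. This polynomial determines
the symmetrization of the tensor. We write $Z_i=Z_{D_i}$ and, for $\eta\in V$,
$$
x=q(\eta,D_1)=-q(\eta,D_2)=q(\eta,\delta/2).
$$

\begin{prop}\label{residue}
After replacing $B$ by an \'etale neighbourhood of the generic point of $B_N$,
there are a number $c_N\in\Q$ and a cycle $\Gamma$ on $\X^m|_{B_N}$ such that
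$$
c_N\Psi(h)=\Gamma\quad\text{in }\CH^{m+1}(\X^m).
$$
The class of $\Gamma$ on a very general fibre over $B_N$ lies in
$V^{\otimes m}$, and its polynomial is
\begin{equation}\label{P}
P(\eta)=-x\sum_{j=0}^{m-1}\int_X\Big(Z_1(\eta^j)\,Z_2(\beta\eta^{m-1-j})
-Z_2(\eta^j)\,Z_1(\beta\eta^{m-1-j})\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $\M_i$ be the stack of genus zero stable maps of class $\beta$, with $i$
marked points, to the fibres of $\X$. The points of $B$ over which some map has
a component with class outside $\Q h$ form a proper closed subset. We choose
the neighbourhood so that this subset lies in $B_N$. We may also suppose that
$D_1,D_2$ are line bundles over $B_N$, that the last assertion of
Lemma~\ref{cone} holds for the stable maps over all of $B_N$, and that
$\delta\cdot o$ pushes forward to zero on $B_N$.

The maps with two components of classes $D_1$ and $D_2$ form an open and closed
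part $\partial$ of the nodal locus of $\M_0$. So $\partial$ is locally given by
one equation. By \ref{dim} it lies scheme-theoretically over $B_N$, and its
very general fibre is $W$. After shrinking $B$, Lemma~\ref{W} gives
$\dim\partial\leq19+(2n-2)$. By \ref{dim} again, $\M_0$ is a local complete
intersection of dimension $20+(2n-2)$ near $\partial$, and $\partial$ is a
Cartier divisor. Let $\mu_0$ be the sum, with multiplicities, of the components
of $\M_0$ which meet $\partial$. The general curve of each of them is smooth.
Let $\mu_i$ be the flat pull-back of $\mu_0$ to $\M_i$.

We now compare the pull-backs $L^{(1)}$ and $L^{(2)}$ of $L$ to $\M_2\times\X$
by the two evaluation maps. For divisor classes this comparison is the relation
of Lee and Pandharipande \cite{LP}. Consider the universal curve over the
smooth stack of prestable curves of genus zero with two sections $s_1,s_2$. Let
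$\Delta$ be the divisor of curves on which a node separates the sections. Let
$E$ be the prime divisor which, over the generic point of $\Delta$, is the
component containing $s_1$. The divisor $s_1-s_2+E$ has degree zero on all
components of the fibres outside codimension two. Hence its class is a
pull-back from the base.

Pull this relation back to the universal curve $\M_3\to\M_2$, cap it with
$L\cap[\mu_3\times\X]$, and push forward to $\M_2\times\X$. The class coming
from the base contributes zero, by Lemma~\ref{push} with $\gamma=\beta$. We
obtain
$$
(L^{(1)}-L^{(2)})\cap[\mu_2\times\X]=-\lambda(E\cdot\mu_3).
$$
By the same lemma, only those components of $E\cdot\mu_3$ contribute whose
fibres have class outside $\Q h$. They lie over $\partial$. The part of
$\Delta$ over $\partial$ is $\Delta_{12}\sqcup\Delta_{21}$, where on
$\Delta_{ij}$ the first point is on the side of class $D_i$ and the second on
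the side of class $D_j$. The projections of $D_1$ and $D_2$ to $V$ are
$\pm\delta/2$. Therefore
\begin{equation}\label{LP}
(L^{(1)}-L^{(2)})\cap[\mu_2\times\X]
=-\big([\Delta_{12}]-[\Delta_{21}]\big)\times\delta/2.
\end{equation}

On $\M_2\times\X^m$ we have
$$
\prod_jL_j^{(1)}-\prod_jL_j^{(2)}=\sum_j
L_1^{(1)}\cdots L_{j-1}^{(1)}\,\big(L_j^{(1)}-L_j^{(2)}\big)\,
L_{j+1}^{(2)}\cdots L_m^{(2)}.
$$
Multiply by the divisor class $\beta^{(2)}$, cap with $[\mu_2\times\X^m]$, and
push forward to $\X^m$. Forgetting the second point, we see that the first
product gives $q(\beta)\Psi(e_*\mu_1)$. The second product gives zero, since
all its factors are pulled back under the map forgetting the first point. The
generic fibre of $\X$ has Picard number one, so $q(\beta)e_*\mu_1=c_Nh$ after
shrinking $B$.

By (\ref{LP}), the right-hand side gives a cycle $\Gamma$ over $B_N$, with
class in $V^{\otimes m}$ and polynomial
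$$
-x\sum_{j=0}^{m-1}\Big(\int_{\Delta_{12}}-\int_{\Delta_{21}}\Big)
(\eta^j)^{(1)}\,(\beta\eta^{m-1-j})^{(2)}.
$$
Here the integrals are over the fibres at a very general point of $B_N$. There
$\Delta_{12}$ is birational to the fibre product of the two $\PP^1$-bundles
over $W$. The spaces $M_1(D_i)$ are Cohen--Macaulay and $W$ has the expected
dimension, so $[W]$ is their intersection product over $X$. Hence
$\int_{\Delta_{12}}u^{(1)}v^{(2)}=\int_XZ_1(u)Z_2(v)$, and similarly for
$\Delta_{21}$.
\end{proof}

\head{c) Non-vanishing}

\medskip\noindent
Contraction of a symmetric tensor corresponds, up to a non-zero factor, to the
Laplace operator $\nabla^2$ of $(V,q)$.

\begin{lem}\label{nonzero}
For infinitely many $N$ one has $(\nabla^2)^{n-1}P=ax^2+b\,q(\eta)$ with
$a\neq0$.
\end{lem}

\begin{proof}
We show that $a$ is a polynomial in $k$, and evaluate it at $k=-2$.

For a root $D$, the operator $Z_D$ commutes with the Hodge operators of all
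points of $\Def_D$. These span the Lie algebra of $\SO(D^\perp)$. Hence
$gD\mapsto gZ_Dg^{-1}$ is a well-defined $\SO(H^2)$-equivariant regular map
from the complex quadric $\{q=-2\}$ to $\operatorname{End}H^*(X,\C)$. Carry
these maps to one fixed manifold by parallel transport. By \ref{root}, any two
of them differ by a monodromy operator. By \ref{SO}, only finitely many of them
occur. So for an infinite set of $N$ the maps attached to $D_1$ and to $D_2$ do
not depend on $N$.

For these $N$, the sum in (\ref{P}) is the value of one invariant regular
function of $(D_1,D_2,\eta)$. Such a function is a polynomial in the scalar
products. Since $P$ has degree $2n$ in $\eta$ and is divisible by $x$, we get
$$
P=\sum_{j=1}^nA_j(k)\,x^{2j}q(\eta)^{n-j}
$$
with fixed polynomials $A_j$.

To find $A_1$, put $\eta=\tau+\varepsilon\delta$, with $\tau$ orthogonal to
$D_1$ and $D_2$. By \ref{root},
\begin{gather*}
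Z_1(\eta^j)=jx\,\tau^{j-1}D_1+O(\varepsilon^2),\qquad
Z_2(\eta^j)=-jx\,\tau^{j-1}D_2+O(\varepsilon^2),\\
Z_i(\beta\eta^j)=(k-2)\,\tau^jD_i+O(\varepsilon).
\end{gather*}
The Fujiki relation gives $\int\tau^{2n-2}D_1D_2=(2n-3)!!\,k\,q(\tau)^{n-1}$.
Substituting in (\ref{P}), we find
$$
A_1(k)=-m(m-1)\,(2n-3)!!\;k(k-2).
$$
Since $\dim V=22$ and $q(\delta/2)=-(k+2)/2$, we have
$$
\nabla^2(x^{2j}q^i)=-j(2j-1)(k+2)\,x^{2j-2}q^i+2i(2i+4j+20)\,x^{2j}q^{i-1}.
$$
Thus $a$ is a polynomial in $k$. At $k=-2$ the first term disappears, so
$(\nabla^2)^{n-1}$ kills $x^{2j}q^{n-j}$ for $j\geq2$ and sends $x^2q^{n-1}$ to
a non-zero multiple of $x^2$. As $A_1(-2)\neq0$, the polynomial $a$ is not
zero, and it has only finitely many roots.
\end{proof}

\begin{thm}\label{sym}
For every pair $(X,h)$ with $q(h)>0$, the space $T_2(X)$ contains all real
tensors of type $(2,2)$ in $\Sym^2V$.
\end{thm}

\begin{proof}
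Choose $d$ so that $d/q(h)$ is a square, and take the family of \ref{family}.
We claim that $\Gamma$ is rationally trivial on the total space for all but
finitely many $N$. This is clear if every $c_N$ vanishes. If some $c_{N_0}$
does not, Proposition~\ref{residue} for $N_0$ shows that $\Psi(h)=0$ over a
dense Zariski open subset of $B$. All but finitely many $B_N$ meet this subset,
and the claim follows.

Take such an $N$ which also satisfies Lemma~\ref{nonzero}, and write
$\Gamma=\sum\dv f_j$ for a sum $\xi=\sum(Y_j,f_j)$ on $\X^m$. The terms lying
over $B_N$ can be dropped without changing the cohomology class of $\Gamma$ on
the fibres. After shrinking $B$, the other $Y_j$ dominate $B$. For $t$ in a
dense Zariski open set we get $\xi_t\in\CH^{m+1}(X_t^m,1)$. Project its
regulator to $V^{\otimes m}$, symmetrize, and contract $n-1$ times. By
\ref{reg}, the resulting tensor $v_t\in T_2(X_t)$ is continuous in $t$, hence
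persistent. Along a general curve transversal to $B_N$, Lemmas~\ref{log}
and~\ref{nonzero} give
$$
v_t/\log|t|\longrightarrow a'\,\delta\otimes\delta+b'q_V,\qquad a'\neq0.
$$

Write $q_V=q_++q_-$, where $q_-$ is the part in $\Sym^2V^{1,1}_\R$. A real
symmetric tensor of type $(2,2)$ has the form $w+c_+q_++c_-q_-$, with
$w\in\Sym^2V^{1,1}_\R$ traceless. The limit above has $w\neq0$ and
$c_+\neq c_-$. So does $v_t$ for small $t$.

By Proposition~\ref{transport}, $T_2(X)$ contains the whole orbit of such a
tensor under the group $\mathrm O(V^{1,1}_\R)$. The traceless tensors form a
non-trivial irreducible representation of this group. Hence $T_2(X)$ contains
all of them, and also $c_+q_++c_-q_-$. Finally, it contains the algebraic class
$q_++q_-$.
\end{proof}

\section{Closed Chains of Rational Curves}\label{Loops}

A map $u:\PP^1\to X$ with $u(0)=u(\infty)$ defines a class
$u_*(\PP^1,z)\in\CH^{2n}(X,1)$. We obtain such maps by smoothing closed chains
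of rational curves on a Hilbert scheme. For $K3$ surfaces, degenerations of
rational curves are used for the same purpose in \cite{CL1}.

\para{The chain.}\label{chain}
Let $E$ be an elliptic curve, let $\epsilon\neq\epsilon'$ be two of its points
of order two, and let $S$ be the Kummer surface of $E\times E$. In this section
$(x,y)$ are the coordinates on $E\times E$. The equations
$$
G:\ y=x,\qquad O_1:\ y=0,\qquad O_2:\ x=0,\qquad R:\ x=\epsilon
$$
define smooth rational curves on $S$. Let $e_{xy}$ be the exceptional curve
over a $2$-torsion point $(x,y)$, and put $c_0=G\cap e_{00}$.

We move a point $c+p_2+\dots+p_n$ of $X_0=S^{[n]}$ along rational curves. There
are three kinds of moves, each beginning and ending with $c=c_0$.

\smallskip
(H) The point $c$ runs around the hexagon
$G,e_{\epsilon\epsilon},R,e_{\epsilon0},O_1,e_{00}$.

(A$_j$) Let $p_j=(x,y)$. The point $c$ runs along $G$ to $(x,x)$. Then the
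divisor $c+p_j$ moves in its pencil on the elliptic curve $\{x\}\times E$,
until $c=(x,0)$ and $p_j=(x,x+y)$. Then $c$ returns along $O_1$ and $e_{00}$.

(B$_j$) The same with the coordinates exchanged. It sends $p_j$ to $(x+y,y)$.
\smallskip

A {\em round} is the sequence A$_2$, B$_2$, \dots, A$_n$, B$_n$. It acts on
each $p_j$ by the matrix
$g=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
Choose distinct primes $l_j\equiv1\pmod5$, points $y_j\in E$ of order $l_j$,
and integers $\phi_j$ with $\phi_j^2\equiv\phi_j+1\pmod{l_j}$. Start from
$p_j=(\phi_jy_j,y_j)$. At every stage the coordinates of $p_j$ are the
multiples of $y_j$ by two consecutive powers of $\phi_j$. So they are distinct
points of order $l_j$. Hence the $p_j$ stay off the rational curves listed
above, and they lie on distinct smooth fibres of each of the two elliptic
fibrations.

Make $a\geq1$ moves (H), followed by $b\geq1$ rounds, where
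$g^b\equiv1$ modulo all $l_j$. We get a closed chain of smooth rational curves
$C_1,\dots,C_K$ in $X_0$, each entered and left at two distinct points. Let
$\beta_j$ be the class of $C_1+\dots+C_j$, and put $\beta=\beta_K$.

\begin{lem}\label{props}
{\rm(i)} At each node, $\sigma$ is non-zero on the plane spanned by the tangent
lines of the two branches.

{\rm(ii)} The chain is isolated among the closed chains of $K$ rational curves
in $X_0$.

{\rm(iii)} For $0<j<K$, the class $\beta_j$ is not proportional to $\beta$.
There is a rational $(1,1)$-class $\ell$ with $\ell(\beta)=0$ such that all
$\ell(\beta_j)$ are non-negative and some are positive.

{\rm(iv)} By the choice of $a$ and $b$, the number $q(\beta)$ can be put in any
class of positive rational numbers modulo squares.
\end{lem}

\begin{proof}
Each $C_j$ is a fibre of a $\PP^1$-bundle which is a smooth locally closed
hypersurface in $X_0$. This hypersurface is given by the condition that $c$
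lies on a fixed curve, or that two of the points lie on the same elliptic
fibre. Its $\sigma$-orthogonal is the direction of the ruling. Assertion (i)
now holds because adjacent rational curves on $S$ are transversal, and because
a section is transversal to the elliptic fibres.

The normal bundle of $C_j$ is an extension of $\mathcal O(-2)$ by
$\mathcal O^{2n-2}$. So the fibres of the $\PP^1$-bundle are the only curves
near $C_j$. A nearby chain is therefore obtained by the same moves from nearby
initial points $p'_j$. It is closed only if $g^bp'_j=p'_j$ for all $j$. Since
$1$ is not an eigenvalue of $g^b$, this proves (ii).

Let $\ell_1$ be the divisor class induced by $e_{\epsilon\epsilon'}$. It has
degree one on the copies of $R$ and degree zero on the other $C_j$. Let
$\ell_2$ be the class of the divisor of non-reduced subschemes. It is positive
on the pencils and zero on the other $C_j$. All copies of $R$ precede all
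pencils. So $\ell=\ell_1/\ell_1(\beta)-\ell_2/\ell_2(\beta)$ has the required
properties. If $\beta_j=s\beta$, then $0<s<1$, as one sees from a K\"ahler
class. Then $\ell_1(\beta_j)<\ell_1(\beta)$ and $\ell_2(\beta_j)>0$, which is
impossible. This proves (iii).

Finally, $\beta=a\gamma+b\alpha$, where $\gamma$ and $\alpha$ are the classes
of the hexagon and of a round. The class $\gamma$ is nef on $S$, has square
zero, and is positive on the elliptic fibres. So $q(\gamma,\alpha)>0$, and
$q(\beta)/b^2=q(\alpha)+2(a/b)\,q(\gamma,\alpha)$ takes every rational value
greater than $q(\alpha)$.
\end{proof}

\para{Smoothing.}\label{smooth}
Take a coordinate $z_j$ on $C_j$ which is $0$ at the point of entry and
$\infty$ at the point of exit. For small $s=(s_1,\dots,s_{K-1})$, the equations
$z_{j+1}=s_jz_j$ define a deformation $C_s$ of the open chain. Choose local
hypersurfaces $H_j$ in the Kuranishi family of $X_0$, transversal to $C_j$ at
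$z_j=1$. Let $M$ be the germ of the space of triples $(t,s,u)$, where
$t\in\Def$ and $u:C_s\to X_t$ satisfies
$$
u(z_1=0)=u(z_K=\infty),\qquad u(z_j=1)\in H_j.
$$
We have $\chi(u^*T_{X_t})=2n$. The usual estimate for spaces of maps
\cite[II.1.7]{Ko} depends only on formal deformations, and so applies to
analytic families. It shows that at every point
\begin{equation}\label{est}
\dim M\geq21+(K-1)+2n-2n-K=20.
\end{equation}

\begin{lem}\label{neck}
Near the base point of $M$, the numbers $|s_j|$ and $|q(\sigma_t,\beta_j)|$ are
bounded by constant multiples of each other.
\end{lem}

\begin{proof}
Take Darboux coordinates, depending on $t$, near the $j$-th node. Put
$z=z_{j+1}$ and $w=1/z_j$, so that $zw=s_j$. On the neck $|z|,|w|\leq\rho$ we
have
$$
u=u_0+\sum_{i\geq1}a_iz^i+\sum_{i\geq1}b_iw^i,\qquad a_i,b_i=O(\rho^{-i}).
$$
The class $\beta_j$ is represented by the part of the curve on one side of the
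circle $|z|=\rho$, closed up by a disc in the chart. The form $\sigma_t$
vanishes on the curve. By the formulas of Stokes and Cauchy,
$$
\pm q(\sigma_t,\beta_j)=\frac12\oint\sigma_t(u,du)
=2\pi\sqrt{-1}\,\sum_{i\geq1}i\,\sigma_t(b_i,a_i)\,s_j^i.
$$
By Lemma~\ref{props}(i), $\sigma_t(b_1,a_1)$ is bounded away from zero.
\end{proof}

\begin{prop}\label{lin}
For every pair $(X,h)$ with $q(h)>0$, one has $T_1(X)=V^{1,1}_\R$.
\end{prop}

\begin{proof}
Choose the chain so that $q(\beta)/q(h)$ is a non-zero square. By
Lemma~\ref{neck}, no node is smoothed over $t=0$. By Lemma~\ref{props}(ii), the
base point of $M$ is then isolated in its fibre over $\Def$. The image of $M$
lies in $\Def_\beta$, which is smooth of dimension $20$. In view of
(\ref{est}), the map $M\to\Def_\beta$ is finite and open. The manifolds over
$\Def_\beta$ are projective, since $q(\beta)>0$.

Let $t\to0$ along a general line in $\Def_\beta$, and choose points of $M$ over
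$t$. By Lemma~\ref{props}(iii), each $q(\sigma_t,\beta_j)$ with $j<K$ vanishes
to first order exactly. Hence $s_j\neq0$ and $\log|s_j|=\log|t|+O(1)$. So $C_s$
is smooth, and we have the class $\xi_t=u_*(C_s,z_1)\in\CH^{2n}(X_t,1)$.

Let $\eta_t$ be a continuous family of closed real $(1,1)$-forms representing
the $(1,1)$-part of $\ell$ on $X_t$. Their classes are orthogonal to $\beta$
and converge to $\ell$. Cut $C_s$ into $K$ pieces along the circles
$|z_{j+1}|=|s_j|^{1/2}$. On the $i$-th piece,
$$
\log|z_1|=\log|z_i|-\sum_{j<i}\log|s_j|.
$$
The expansion in Lemma~\ref{neck} shows that $du$ is bounded there in the
spherical metric of the coordinate $z_i$. So the integral of
$\log|z_i|\,u^*\eta_t$ over this piece is bounded, and the integral of
$u^*\eta_t$ tends to $\ell(C_i)$. Using $\ell(\beta)=0$, we obtain
$$
\frac1{\log|t|}\int_{C_s}\log|z_1|\;u^*\eta_t\longrightarrow
\sum_j\ell(\beta_j)>0.
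$$

Thus for small $t$ the regulator of $\xi_t$ has a non-zero component in
$\beta^\perp$. The algebraic correspondence $q_{\beta^\perp}$ turns it into a
non-zero element of $T_1(X_t)$. This element is persistent, because
$M\to\Def_\beta$ is open and the integral is continuous on $M$ where all
$s_j\neq0$. Now apply Proposition~\ref{transport}: the orbit of a non-zero
vector under $\mathrm O(V^{1,1}_\R)$ spans $V^{1,1}_\R$.
\end{proof}

\section{The Image of the Regulator}

\head{a) Proof of Theorem \ref{main}(a)}

\para{}
Let $h$ be ample. The case $p=1$ is trivial, and the case $p=2$ follows from
Proposition~\ref{lin}. For $p=3$, write
$$
\Sym^2H^2(X)=\Sym^2V\oplus h\cdot V\oplus\Q h^2.
$$
The real $(2,2)$-classes of the first summand lie in $R^3(X)$, by
Theorem~\ref{sym} and restriction to the diagonal. Those of the second lie
there by Proposition~\ref{lin}. The classes $h^2$ and $c_2(X)$ are algebraic.

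By the hard Lefschetz theorem, multiplication by a power of $h$ carries
surjectivity from $p\leq n+1$ to $2n+2-p$. In particular, the real classes of
type $(i,i)$ in $H^{4n-2}$ and $H^{4n}$ lie in the span of the regulators. So
do their images under the correspondence of \ref{corr}(ii). A surjection of
Hodge structures is onto on real $(2,2)$-classes, and therefore
$R^3(X)=H^{2,2}(X,\R)$. Hard Lefschetz gives the remaining case
$p=2n-1$.~$\blacksquare$

\head{b) Proof of Theorem \ref{main}(b)}

\medskip\noindent
We use the principle that a higher normal function is determined by its
singularities (cf.\ \cite{GK}, and \cite{KK} for vanishing results over locally
symmetric varieties).

\begin{lem}\label{wedge}
For $4\leq p\leq2n-2$, the representation $\bigwedge^2V$ of $\SO(V)$ occurs in
$H^{2p-2}(X,\Q)$.
\end{lem}

\begin{proof}
Here $n\geq3$. By hard Lefschetz it is enough to treat $H^6$, and we may extend
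scalars to $\C$. Then $\SO(V)$ is conjugate in $\SO(H^2)$ to the group
$\SO(H^2(S))$ acting on $H^*(S^{[n]})$. The decomposition of $H^*(S^{[n]})$ in
\cite{GS} respects Hodge structures for every $S$, so it is equivariant for
this group. The partition $(2,1,\dots,1)$ contributes
$H^4(S\times\Sym^{n-2}S)$ to $H^6$, and this contains $H^2(S)\otimes H^2(S)$.
\end{proof}

The Hodge structure $\bigwedge^2V$ has non-zero real classes of type $(2,2)$.
So the next statement completes the proof.

\begin{prop}
For very general $X$, the projection of $R^p(X)$ to any $\SO(V)$-summand
$\bigwedge^2V$ of $H^{2p-2}(X)$ is zero.
\end{prop}

\begin{proof}
Since $X$ is very general, a class in $\CH^p(X,1)$ extends to a family over a
connected base $B$ which is \'etale over the moduli stack. By \ref{SO}, after a
finite \'etale cover the monodromy acts through a neat arithmetic subgroup of
$\SO(V)$. Let $\mathcal F$ be the corresponding quotient of the period domain.
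The extended class defines an admissible normal function on $B$, from which the
real regulator is obtained by projection. Let $\nu$ be its component in our
summand. It takes values in the variation $U=(\bigwedge^2V)(3)$, which has
weight $-2$ and is defined on all of $\mathcal F$. By continuity it is enough
to show that $\nu$ is torsion on a very general curve in $B$.

A non-zero rational Hodge class in $\bigwedge^2V$ is a skew operator having
$\sigma$ as an eigenvector. The kernel of such an operator has codimension at
least two, and its other eigenspaces are isotropic. So these classes exist only
over a countable union of subsets of codimension at least two in $\mathcal F$.

Let $\overline B\supset B$ be the normalization of the Baily--Borel
compactification of $\mathcal F$ in the function field of $B$. The boundary of
this compactification has dimension at most one. A very general complete
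intersection curve $C\subset\overline B$ is therefore smooth, complete, and
lies over $\mathcal F$. It avoids the subsets just described. Put
$C^\circ=C\cap B$.

By the Lefschetz theorem the monodromy on $C^\circ$ is Zariski dense in
$\SO(V)$, so $H^0(C^\circ,U)=0$. Hence $\nu|_{C^\circ}$ is determined, up to
torsion, by its cohomology class, which is a Hodge class of type $(0,0)$ in
$H^1(C^\circ,U)$ \cite{Sa}. Consider the residue sequence
$$
0\to H^1(C,U)\to H^1(C^\circ,U)\to\bigoplus_{s\in C\smallsetminus C^\circ}U_s(-1).
$$
The first term is pure of weight $-1$ \cite{Zu}. The last one has no non-zero
Hodge classes, by the choice of $C$. So the cohomology class vanishes, and
$\nu|_{C^\circ}$ is torsion.
\end{proof}

{\small
\begin{thebibliography}{CDKL}

\bibitem[BHT]{BHT} A.~Bayer, B.~Hassett, and Y.~Tschinkel, {\em Mori cones of
holomorphic symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er.
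{\bf 48} (2015).

\bibitem[Be]{Be} A.~Beilinson, {\em Higher regulators and values of
$L$-functions}, J. Soviet Math. {\bf 30} (1985).

\bibitem[Bl]{Bl} S.~Bloch, {\em Semi-regularity and de Rham cohomology},
Invent. Math. {\bf 17} (1972).

\bibitem[CM]{CM} F.~Charles and E.~Markman, {\em The standard conjectures for
holomorphic symplectic varieties deformation equivalent to Hilbert schemes of
K3 surfaces}, Compos. Math. {\bf 149} (2013) (arXiv:1009.0413).

\bibitem[CDKL]{CDKL} X.~Chen, C.~Doran, M.~Kerr, and J.~Lewis, {\em Normal
functions, Picard--Fuchs equations, and elliptic fibrations on K3 surfaces},
arXiv:1108.2223.

\bibitem[CL1]{CL1} X.~Chen and J.~Lewis, {\em The Hodge-$\mathcal D$-conjecture
for K3 and Abelian surfaces}, J. Algebraic Geom. {\bf 14} (2005).

\bibitem[CL2]{CL2} X.~Chen and J.~Lewis, {\em Real regulators on self-products
of K3 surfaces}, arXiv:0806.2676.

\bibitem[GK]{GK} V.~Golyshev and M.~Kerr, {\em The arithmetic of Calabi--Yau
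motives and mobile higher regulators}, arXiv:2409.19549.

\bibitem[GS]{GS} L.~G\"ottsche and W.~Soergel, {\em Perverse sheaves and the
cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann.
{\bf 296} (1993).

\bibitem[HM]{HM} C.~Hacon and J.~McKernan, {\em On Shokurov's rational
connectedness conjecture}, Duke Math. J. {\bf 138} (2007).

\bibitem[Hu]{Hu} D.~Huybrechts, {\em Compact hyperk\"ahler manifolds: basic
results}, Invent. Math. {\bf 135} (1999); erratum, {\bf 152} (2003).

\bibitem[Ja]{Ja} U.~Jannsen, {\em Deligne homology,
Hodge-$\mathcal D$-conjecture, and motives}, in: Beilinson's conjectures on
special values of $L$-functions, Academic Press (1988).

\bibitem[KK]{KK} R.~Keast and M.~Kerr, {\em Normal functions over locally
symmetric varieties}, arXiv:1503.08355.

\bibitem[Ko]{Ko} J.~Koll\'ar, {\em Rational curves on algebraic varieties},
Springer (1996).

\bibitem[LP]{LP} Y.-P.~Lee and R.~Pandharipande, {\em A reconstruction theorem
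in quantum cohomology and quantum $K$-theory}, Amer. J. Math. {\bf 126} (2004).

\bibitem[MaS]{MaS} S.~Ma and K.~Sato, {\em Higher Chow cycles, cyclic cubic
fourfolds and Lagrangian subvarieties}, arXiv:2604.02628.

\bibitem[M1]{M1} E.~Markman, {\em On the monodromy of moduli spaces of sheaves
on K3 surfaces}, J. Algebraic Geom. {\bf 17} (2008).

\bibitem[M2]{M2} E.~Markman, {\em A survey of Torelli and monodromy results for
holomorphic-symplectic varieties}, in: Complex and differential geometry,
Springer (2011).

\bibitem[M3]{M3} E.~Markman, {\em Rational Hodge isometries of hyper-K\"ahler
varieties of $K3^{[n]}$ type are algebraic}, Compos. Math. {\bf 160} (2024).

\bibitem[MS]{MS} S.~M\"uller-Stach, {\em Constructing indecomposable motivic
cohomology classes on algebraic surfaces}, J. Algebraic Geom. {\bf 6} (1997).

\bibitem[Mu]{Mu} D.~Mumford, {\em Rational equivalence of $0$-cycles on
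surfaces}, J. Math. Kyoto Univ. {\bf 9} (1969).

\bibitem[No1]{No1} M.~Nori, {\em Cycles on the generic abelian threefold},
Proc. Indian Acad. Sci. Math. Sci. {\bf 99} (1989).

\bibitem[No2]{No2} M.~Nori, {\em Algebraic cycles and Hodge theoretic
connectivity}, Invent. Math. {\bf 111} (1993).

\bibitem[Ob]{Ob} G.~Oberdieck, {\em Gromov--Witten theory and
Noether--Lefschetz theory for holomorphic-symplectic varieties},
arXiv:2102.11622.

\bibitem[OSY]{OSY} G.~Oberdieck, J.~Shen, and Q.~Yin, {\em Rational curves in
holomorphic symplectic varieties and Gromov--Witten invariants},
arXiv:1805.07001.

\bibitem[Ra]{Ra} Z.~Ran, {\em Hodge theory and deformations of maps},
Compositio Math. {\bf 97} (1995).

\bibitem[Sa]{Sa} M.~Saito, {\em Admissible normal functions}, J. Algebraic
Geom. {\bf 5} (1996).

\bibitem[Zu]{Zu} S.~Zucker, {\em Hodge theory with degenerating coefficients:
$L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. {\bf 109} (1979).

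\end{thebibliography}}

\end{document}
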